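\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Kbar}{\overline K}
\newcommand{\tG}{\widetilde G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
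\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\tr}{tr}

\title{The maximal order of the torsion of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and let $t_A(D)$ be the
largest order of $A(L)_{\tors}$ for $[L:K]\le D$. Under the Mumford--Tate
conjecture it is known that $t_A(D)=D^{\alpha+o(1)}$, where $\alpha$ is the
exponent predicted by Hindry and Ratazzi. Under the same hypothesis we determine
the factor $D^{o(1)}$. If the subvarieties that realize $\alpha$ are
Hodge-maximal, then $t_A(D)\sim(CD(\log\log D)^{\kappa})^{\alpha}$ for an
explicit rational number $\kappa\ge1$. Otherwise
$t_A(D)=D^{\alpha+(\alpha\theta+o(1))/\log\log D}$ for an explicit $\theta>0$.
Both cases occur for varieties of type III. Without any hypothesis, we show that
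up to a bounded factor in the degree the maximum is reached by the kernel of an
ideal of the centre of the endomorphism ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field
$K\subset\C$. By the Mordell--Weil theorem, $A(L)_{\tors}$ is finite whenever
$L/K$ is finite. We keep $A$ fixed and ask how large this group can be in terms
of $[L:K]$.

\begin{defn}
For $D\ge1$ put
\[
t_A(D)=\max_{[L:K]\le D}|A(L)_{\tors}|,\qquad
\gamma(A)=\limsup_{D\to\infty}\frac{\log t_A(D)}{\log D}.
\]
\end{defn}

Masser \cite{Ma} proved that $\gamma(A)\le g$. Suppose that $A_{\Kbar}$ is
isogenous to $\prod_{i=1}^nA_i^{n_i}$, with the $A_i$ simple and pairwise
non-isogenous. For $\emptyset\ne I\subset\{1,\dots,n\}$ put
$A_I=\prod_{i\in I}A_i^{n_i}$. Hindry and Ratazzi \cite{HR10,HR12} conjectured
that $\gamma(A)$ equals
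\[
\alpha=\alpha(A):=\max_I\frac{2\dim A_I}{\dim\MT(A_I)},
\]
where $\MT$ denotes the Mumford--Tate group. After the work of Ratazzi
\cite{Rat} on the CM case, they proved this for products of elliptic curves, and
for varieties with factors of type I or II that are fully of Lefschetz type
\cite{HR10,HR12,HR16}. This last condition means that the Mumford--Tate
conjecture holds, and that $\MT(A)$ is the identity component of the group of
symplectic similitudes commuting with the endomorphisms. Cantoral Farf\'an
\cite[Theorems 1.6 and 1.7]{CF} added type III. The strongest result to date is
due to Le Fourn, Lombardo and Zywina \cite[Theorem 1.1]{LLZ}: one has
$\gamma(A)=\alpha$ for every $A$ satisfying the Mumford--Tate conjecture.

These results leave a factor $D^{o(1)}$ undetermined. Their proofs give
$t_A(D)\ll D^{\alpha+c/\log\log D}$ with an unspecified constant $c$; see
\cite[\S1]{HR16}. For elliptic curves, Breuer \cite{Br} showed that the true
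maximal order is $(D\log\log D)^{\alpha}$, and Clark and Pollack \cite{CP} found
sharp constants in bounds of this shape. We determine the missing factor in every
dimension. It depends on an integral invariant of the Hodge structure, which the
dimensions of Mumford--Tate groups do not detect.

For a connected reductive group $G$ over $\Q$, let $\pi_1(G)$ be the quotient of
the cocharacter lattice by the coroot lattice. It is a $\Gal(\Qbar/\Q)$-module,
whose underlying group is the fundamental group of $G(\C)$.

\begin{defn}
Let $B$ be a complex abelian variety with Hodge cocharacter $\mu$. We denote by
$c(B)$ the index in $\pi_1(\MT(B))$ of the subgroup generated by the Galois
conjugates of the class $[\mu]$. We call $I$ \emph{critical} if
$2\dim A_I=\alpha\dim\MT(A_I)$, and we put
\[
\theta=\theta(A):=\max_{I\text{ critical}}\frac{\log c(A_I)}{\dim\MT(A_I)}.
\]
\end{defn}

The index $c(B)$ is finite. It equals $1$ exactly when $B$ is Hodge-maximal in
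the sense of Serre \cite[\S\S2.2--2.3]{CM}. Two further invariants of the
Mumford--Tate group, rational numbers $\kappa\ge1$ and $\delta>0$, are given by
finite formulas in Definition \ref{def:inv}. If $A$ has no factor of type IV,
then $\kappa=1$. Here is our main result.

\begin{thm}\label{main}
Let $A$ be a nonzero abelian variety over a number field $K$ that satisfies the
Mumford--Tate conjecture, and let $D\to\infty$.
\begin{enumerate}
\item[(a)] If $\theta=0$, there is a constant $C=C(A,K)>0$ such that
\[
t_A(D)\sim\bigl(C\,D\,(\log\log D)^{\kappa}\bigr)^{\alpha}.
\]
\item[(b)] If $\theta>0$, then
\[
t_A(D)=D^{\alpha+(\alpha\theta+o(1))/\log\log D}.
\]
More precisely, there is $b>0$ such that $y=\alpha^{-1}\log t_A(D)$ satisfies
\[
y-\theta\delta\li(y/\delta)=\log D+O\bigl(e^{-b\sqrt{\log\log D}}\log D\bigr),
\]
where $\li$ is the logarithmic integral.
\end{enumerate}
\end{thm}

So in the bound $|A(L)_{\tors}|\ll_\varepsilon[L:K]^{\alpha+\varepsilon}$ the
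factor $[L:K]^\varepsilon$ can never be omitted. In case (a) it can be replaced
by a power of $\log\log[L:K]$. In case (b) no power of $\log[L:K]$ suffices.

\begin{remark}
We prove no new case of the Mumford--Tate conjecture, and the hypothesis cannot
be removed without proving that conjecture. Indeed, the conclusion of Theorem
\ref{main} implies $\gamma(A)=\alpha$, which for geometrically simple $A$ implies
the conjecture \cite[Theorem 1.3]{LLZ}.
\end{remark}

The extremal fields can nevertheless be identified unconditionally.

\begin{thm}\label{division}
Let $A$ be any nonzero abelian variety over a number field $K$, and let $\cZ$ be
the centre of $\End(A_{\Kbar})$. There is a constant $C'=C'(A,K)$ such that, for
every finite extension $L/K$, some ideal $\mathfrak a$ of finite index in $\cZ$
satisfies
\[
|A[\mathfrak a]|\ge|A(L)_{\tors}|\qquad\text{and}\qquad
[K(A[\mathfrak a]):K]\le C'\,[L:K].
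\]
\end{thm}

We now return to the varieties of \cite{HR16} and \cite{CF}. Let $A$ be simple of
type III, with centre of degree $e$ and with $g=2eh$. Its homology is built from
$e$ quadratic spaces of dimension $2h$. In each of them the Hodge filtration
selects one of the two families of maximal isotropic subspaces. This defines a
point of an affine space of dimension $e$ over $\F_2$. Let $r$ be the dimension
of the affine span of its Galois orbit (see Section \ref{sec:lef}).

\begin{cor}\label{lef}
Let $A$ be fully of Lefschetz type.
\begin{enumerate}
\item If all its factors are of type I or II, then
$t_A(D)\sim(CD\log\log D)^\alpha$.
\item If $A$ is geometrically simple of type III, then
\[
\alpha=\frac{4eh}{1+eh(2h-1)},\qquad
\theta=\frac{(e-r)\log2}{1+eh(2h-1)}.
\]
Thus $t_A(D)\sim(CD\log\log D)^\alpha$ if $r=e$, and case (b) holds if $r<e$.
\item If moreover $e=1$, case (b) holds if and only if the skew-hermitian form
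defined by a polarization has square discriminant. This forces $h$ to be even,
and it occurs for every even $h\ge4$.
\end{enumerate}
\end{cor}

In the generic case the constant $C$ has a closed form. We write $\gamma_0$ for
Euler's constant.

\begin{cor}\label{gsp}
Let $A$ be principally polarized, and suppose that the adelic Galois image has
finite index $\iota$ in $\GSp_{2g}(\widehat\Z)$. Then
\[
t_A(D)\sim\bigl(\iota\,e^{\gamma_0}\zeta(2)\zeta(4)\cdots\zeta(2g)\,
D\log\log D\bigr)^{2g/(2g^2+g+1)}.
\]
\end{cor}

The following unconditional examples show that the shape of Breuer's bound does
not persist in higher dimension.

\begin{cor}\label{cm}
There are positive constants $C_1,C_2$, depending on $A$ and $K$, with the
following properties.
\begin{enumerate}
\item For the Jacobian $A$ of $y^2=x^5+1$, one has
$t_A(D)\sim C_1D^{4/3}(\log\log D)^{5/3}$.
\item For $A=E_1^2\times E_2$, where $E_1,E_2$ are CM elliptic curves with
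different CM fields, one has $t_A(D)\sim C_2D^2(\log\log D)^3$.
\item For the Jacobian $A$ of $y^2=x^{11}+1$, one has
$t_A(D)=D^{5/3+(\frac5{18}\log3+o(1))/\log\log D}$.
\end{enumerate}
\end{cor}

The earlier proofs in higher dimension estimate the stabilizer of an arbitrary
subgroup $H\subset A[\ell^\infty]$, and they lose a constant factor at each prime
$\ell$. We avoid this loss by applying the measuring argument of Chermak and
Delgado \cite{CD} to the Galois group itself. It shows that $|H|^s/[K(H):K]$
attains its exact maximum on a Galois-stable subgroup. Stable subgroups are
classified by the theorems of Faltings, and their degrees can be computed from
the description of the Galois image by Cadoret and Moonen \cite{CM}. That the
failure of Hodge-maximality shrinks this image at infinitely many primes goes
back to Ribet \cite{Ri} in the CM case, and to Serre and Wintenberger \cite{Wi}
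in general. The optimization in case (b) is modelled on Ramanujan's treatment of
the divisor function \cite{Ram}.

Section \ref{sec:group} contains the group theory and the definitions of $\kappa$
and $\delta$. Section \ref{sec:gal} solves the extremal problem one prime at a
time. Theorems \ref{main} and \ref{division} are proved in Section
\ref{sec:proofs}, and the corollaries in Sections \ref{sec:lef} and
\ref{sec:cm}. Implied constants depend only on $A$ and $K$ unless we say
otherwise.

\section{Group lemmas}\label{sec:group}

\subsection{Supermodular functions}
A real function $\varphi$ on a lattice is \emph{supermodular} if
$\varphi(x\vee y)+\varphi(x\wedge y)\ge\varphi(x)+\varphi(y)$ for all $x,y$.

\begin{lemma}\label{lattice}
The maximizers of a supermodular function $\varphi$ on a finite lattice form a
sublattice. The smallest and the largest of them are fixed by every automorphism
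of the lattice that preserves $\varphi$.
\end{lemma}

\begin{proof}
If $x$ and $y$ are maximizers, the inequality forces $x\vee y$ and $x\wedge y$ to
be maximizers. The second assertion follows by uniqueness.
\end{proof}

When a group $\Gamma$ acts on an abelian group, we write $\Gamma(H)$ for the
pointwise stabilizer of a subgroup $H$. The next lemma is the inequality behind
\cite{CD}.

\begin{lemma}\label{measure}
Let $\Gamma$ act on a finite abelian group, and let $s\in\mathbb R$. The function
$H\mapsto s\log|H|-\log(\Gamma:\Gamma(H))$ on the lattice of subgroups is
supermodular and $\Gamma$-invariant.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is finite. We have $|H+H'|\,|H\cap H'|=|H|\,|H'|$.
Also $\Gamma(H+H')=\Gamma(H)\cap\Gamma(H')$, while $\Gamma(H\cap H')$ contains
the set $\Gamma(H)\Gamma(H')$. Hence
$|\Gamma(H+H')|\,|\Gamma(H\cap H')|\ge|\Gamma(H)|\,|\Gamma(H')|$. The invariance
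is clear.
\end{proof}

\subsection{Indices of stabilizers}
Let $(T_\lambda)$ be a finite family of free $\Z_\ell$-modules of finite rank.
For a set $S$ of indices put $T_S=\bigoplus_{\lambda\in S}T_\lambda$. Given
integers $n_\lambda\ge0$, we consider
\begin{equation}\label{standard}
H=\bigoplus_\lambda\ell^{-n_\lambda}T_\lambda/T_\lambda,\qquad
S_k=\{\lambda:n_\lambda\ge k\}\quad(k\ge1).
\end{equation}

\begin{lemma}\label{layers}
Let $\cG$ be a smooth affine group scheme over $\Z_\ell$ acting linearly on each
$T_\lambda$. Suppose that, for every $S$, the kernel $\cN_S$ of the action on
$T_S$ is smooth of codimension $d(S)$. Then, for $\Gamma=\cG(\Z_\ell)$ and $H$ as
in \eqref{standard},
\[
(\Gamma:\Gamma(H))=\bigl(\cG(\F_\ell):\cN_{S_1}(\F_\ell)\bigr)
\prod_{k\ge2}\ell^{d(S_k)}.
\]
\end{lemma}

\begin{proof}
Let $U_k\subset\Gamma$ be the kernel of reduction modulo $\ell^k$. By smoothness,
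$\Gamma$ surjects onto $\cG(\F_\ell)$, and the kernel of $\Gamma$ on
$T_S/\ell^kT_S$ is $\cN_S(\Z_\ell)U_k$. So the first factor is the index of
$\Gamma(H[\ell])$.

Let $k\ge1$ and $S=S_{k+1}$. The group $\Gamma(H[\ell^{k+1}])$ is the kernel of
$\Gamma(H[\ell^k])\to\GL(T_S/\ell^{k+1}T_S)$. Since
$U_k\subset\Gamma(H[\ell^k])\subset\cN_S(\Z_\ell)U_k$, the image of this map
equals the image of $U_k$. The latter is isomorphic to
$\Lie\cG_{\F_\ell}/\Lie\cN_{S,\F_\ell}$, which has order $\ell^{d(S)}$.
\end{proof}

\begin{lemma}\label{count}
Let $R$ be a connected reductive group over $\F_\ell$, and $N$ a smooth normal
subgroup of codimension $d$. Let $c$ be the number of geometric components of $N$
fixed by Frobenius, and $a$ the trace of Frobenius on the group of geometric
characters of $R/N^\circ$. Then
\[
(R(\F_\ell):N(\F_\ell))=c^{-1}\ell^d\bigl(1-a/\ell+O_d(\ell^{-2})\bigr).
\]
\end{lemma}

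\begin{proof}
Put $R'=R/N^\circ$. By Lang's theorem the index is $|R'(\F_\ell)|/c$, and
$|R'(\F_\ell)|$ is the product of the numbers of points of the derived group and
of the quotient torus. By Steinberg's formula, a connected semisimple group of
dimension $n$ has $\ell^n\prod_i(1-\epsilon_i\ell^{-d_i})$ points, with roots of
unity $\epsilon_i$ and integers $d_i\ge2$. The number of points of a torus is the
value at $\ell$ of the characteristic polynomial of Frobenius on its characters.
\end{proof}

\subsection{Critical sets}
Put $V=H_1(A(\C),\Q)$, $G=\MT(A)$, $\cO=\End(A_{\Kbar})$ and $E=\cZ\otimes\Q$.
Let $\Sigma$ be the set of ring homomorphisms $E\to\Qbar$, so that
$V_{\Qbar}=\bigoplus_{\sigma\in\Sigma}V_\sigma$. For $S\subset\Sigma$ let $G_S$
be the image of $G_{\Qbar}$ in the linear group of
$V_S=\bigoplus_{\sigma\in S}V_\sigma$, and put
\[
v(S)=\dim V_S,\qquad d(S)=\dim G_S,\qquad X_S=X^*(G_S)\otimes\Q.
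\]
The nonempty Galois-stable subsets of $\Sigma$ correspond to the sets $I$ of the
introduction. We denote them by $S_I$. Then $v(S_I)=2\dim A_I$ and
$G_{S_I}=\MT(A_I)_{\Qbar}$.

Let $f\colon\tG\to G$ be the isogeny of connected $\Q$-groups for which
$\pi_1(\tG)\subset\pi_1(G)$ is generated by the conjugates of $[\mu]$
\cite[\S2.2]{CM}. Let $N_S$ be the kernel of $\tG_{\Qbar}\to G_S$, and put
$c(S)=|\pi_0(N_S)|$. The homotopy sequence
$\pi_1(\tG)\to\pi_1(G_S)\to\pi_0(N_S)\to1$ shows that $c(S_I)=c(A_I)$.

We call $S$ \emph{critical} if $v(S)=\alpha\,d(S)$. Let $\cC$ be the set of
critical subsets of $\Sigma$. It contains $\emptyset$.

\begin{lemma}\label{critical}
\leavevmode
\begin{enumerate}
\item For every $S\subset\Sigma$ one has $v(S)\le\alpha\,d(S)$. The set $\cC$ is
closed under unions and intersections.
\item For every $S\in\cC$ one has $\log c(S)\le\theta\,d(S)$.
\end{enumerate}
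\end{lemma}

The inequality in (1) is also a special case of \cite[(1.1)]{LLZ}.

\begin{proof}
We have $N_{S\cup S'}=N_S\cap N_{S'}$ and $N_{S\cap S'}\supset N_SN_{S'}$. Hence
$v-\alpha d$ is supermodular. It is Galois-invariant, so by Lemma \ref{lattice}
its maximum is attained on a Galois-stable set. This maximum is $0$ by the
definition of $\alpha$. Thus $\cC$ is the sublattice of maximizers, which proves
(1).

For $S,S'\in\cC$ we have $d(S\cup S')+d(S\cap S')=d(S)+d(S')$, because
$d=v/\alpha$ on $\cC$. So $N_SN_{S'}$ has the same dimension as $N_{S\cap S'}$,
and is a union of components of that group. Applying $\pi_0$ to the exact
sequence
\[
1\to N_S\cap N_{S'}\to N_S\rtimes N_{S'}\to N_SN_{S'}\to1
\]
gives $c(S)c(S')\le c(S\cup S')\,c(S\cap S')$. Therefore $\log c-\theta d$ is
supermodular on $\cC$. Its maximum is again attained on a Galois-stable set,
where it is at most $0$ by the definition of $\theta$.
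\end{proof}

Choose a finite Galois extension $F/\Q$ such that $\Gal(\Qbar/F)$ acts trivially
on $\Sigma$, on every $X_S$ and on every $\pi_0(N_S)$. For $\tau\in\Gal(F/\Q)$,
let $\cC(\tau)$ be the set of $S\in\cC$ with $\tau S=S$. For such $S$ put
\[
a(\tau,S)=\tr(\tau\mid X_S),\qquad c(\tau,S)=|\pi_0(N_S)^\tau|\le c(S).
\]

\begin{defn}\label{def:inv}
Consider the class functions
\[
a_\tau=\max_{S\in\cC(\tau)}a(\tau,S),\qquad
d_\tau=\max\{d(S):S\in\cC(\tau),\ \log c(\tau,S)=\theta\,d(S)\}.
\]
We define $\kappa$ and $\delta$ to be the averages of $a_\tau$ and $d_\tau$ over
$\Gal(F/\Q)$.
\end{defn}

The empty set shows that $a_\tau,d_\tau\ge0$. For a critical $I$, the average of
$a(\tau,S_I)$ is the dimension of the space of Galois invariants in $X_{S_I}$.
This space contains the determinant, so $\kappa\ge1$. A set $I$ that realizes
$\theta$ shows that $d_1>0$, so $\delta>0$. If $A$ has no factor of type IV, its
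Hodge group is semisimple. Then $X_S=\Q$ with trivial action for all
$S\ne\emptyset$, and $\kappa=1$.

\section{Galois representations}\label{sec:gal}

\subsection{Stable subgroups}\label{sec:stable}
Let $\rho=(\rho_\ell)_\ell$ be the representation of $\Gal_K=\Gal(\Kbar/K)$ on
the Tate modules $T_\ell\subset V_\ell=V\otimes\Q_\ell$. By theorems of Serre
(see \cite{Se} and \cite[Propositions 2.3 and 2.9]{LLZ}), there is a finite
extension $K'/K$, over which all endomorphisms are defined, such that
\begin{equation}\label{indep}
\rho(\Gal_{K'})=\prod_\ell\Gamma_\ell,\qquad\Gamma_\ell:=\rho_\ell(\Gal_{K'}),
\end{equation}
and such that the Zariski closure $G_\ell$ of each $\Gamma_\ell$ is connected. A
finite intersection of product subgroups is a product subgroup, so we may take
$K'/K$ Galois. We use the following known results.
\begin{enumerate}
\item[(G1)] (Faltings \cite{Fa}.) The algebra $\Q_\ell[\Gamma_\ell]$ is the
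commutant of $\cO$ in $\End(V_\ell)$. For large $\ell$, the algebra
$\Z_\ell[\Gamma_\ell]$ is the commutant of $\cO$ in $\End(T_\ell)$.
\item[(G2)] (Bogomolov \cite{Bo}.) The group $\Gamma_\ell$ is open in
$G_\ell(\Q_\ell)$, and $G_\ell$ contains the homotheties.
\item[(G3)] (\cite{Zy}, \cite[Theorem 2.8 and Proposition 2.10]{LLZ}.) Let
$\cG_\ell$ be the closure of $G_\ell$ in $\GL_{T_\ell}$. The index
$(\cG_\ell(\Z_\ell):\Gamma_\ell)$ is bounded. There is a finite list of split
reductive subgroup schemes of $\GL_{2g,\Z}$ such that, for large $\ell$, the
group $\cG_\ell$ becomes one of them in a suitable basis over the maximal
unramified extension $\Z_\ell^{\mathrm{un}}$.
\end{enumerate}

Write $E\otimes\Q_\ell=\prod_{\lambda\mid\ell}E_\lambda$ and
$V_\ell=\bigoplus V_\lambda$, and let $O_\lambda$ be the ring of integers of
$E_\lambda$. We fix a bound $\ell_0$, which will be enlarged finitely many times.
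For $\ell>\ell_0$ the fields $E_\lambda$ are unramified, $\cO\otimes\Z_\ell$ is a
product of matrix algebras over the $O_\lambda$, and
$T_\ell=\bigoplus T_\lambda$.

From now on $H$ denotes a finite subgroup of $A(\Kbar)$, and $H_\ell$ its
$\ell$-primary part. We call $H$ \emph{stable} if it is stable under both
$\Gal_{K'}$ and $\cO$. Put
\[
\psi_s(H)=\frac{|H|^s}{[K'(H):K']}.
\]
By \eqref{indep} we have $\psi_s(H)=\prod_\ell\psi_s(H_\ell)$.

\begin{lemma}\label{stable}
\leavevmode
\begin{enumerate}
\item Let $s>0$ and $N\ge1$. The subgroups of $A[N]$ that maximize $\psi_s$ have
a smallest and a largest member, and both are stable.
\item For $\ell>\ell_0$, the finite stable subgroups of $A[\ell^\infty]$ are the
groups \eqref{standard}. They are kernels of ideals of $\cZ$ of $\ell$-power
index.
\end{enumerate}
\end{lemma}

\begin{proof}
Every maximizer is $\cO$-stable, because $K'(\cO H)=K'(H)$ and $s>0$. So (1)
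follows from Lemmas \ref{lattice} and \ref{measure}. By (G1), for $\ell>\ell_0$
the $\Z_\ell$-algebra generated by $\cO$ and $\Gamma_\ell$ is
$\prod_\lambda\End_{O_\lambda}(T_\lambda)$. The lattices stable under it are the
$\bigoplus\ell^{-n_\lambda}T_\lambda$, which gives (2).
\end{proof}

\subsection{A uniform bound}
For a set $S$ of places of $E$ above $\ell$, let $v(S)$ be the dimension of
$V_S=\bigoplus_{\lambda\in S}V_\lambda$. Let $d_\ell(S)$ be the dimension of the
image of $G_\ell$ in $\GL_{V_S}$. By (G2), $d_\ell(S)\ge1$ if $S\ne\emptyset$.
Put
\[
\beta=\max_{\ell,\ S\ne\emptyset}\frac{v(S)}{d_\ell(S)},\qquad
\psi=\psi_{1/\beta}.
\]
The maximum exists because the ratio takes finitely many values. The next
proposition is essentially the main estimate of \cite{LLZ}. Lemma \ref{stable}
gives a short proof.

\begin{prop}\label{uniform}
The numbers $M_\ell=\sup_{H\subset A[\ell^\infty]}\psi(H)\ge1$ are bounded by a
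constant $B$ independent of $\ell$.
\end{prop}

\begin{proof}
By Lemma \ref{stable} it suffices to consider stable $H$.

\emph{Large primes.} By (G1), $V_S$ is a sum of isotypic components. So by (G3)
the kernel of $\cG_\ell$ on $T_S$ becomes, over $\Z_\ell^{\mathrm{un}}$, one of
finitely many group schemes of finite type over $\Z$. For large $\ell$ it is
therefore smooth, and its special fibre has a bounded number of geometric
components. Let $H$ be as in \eqref{standard}. Lemmas \ref{layers} and
\ref{count} and the bound on the index in (G3) give
\[
[K'(H):K']\gg\prod_k\ell^{d_\ell(S_k)}\ge\prod_k\ell^{v(S_k)/\beta}
=|H|^{1/\beta}.
\]

\emph{A fixed prime.} Constants may now depend on $\ell$. Choose
$\Gamma_\ell$-stable $O_\lambda$-lattices $U_\lambda$ in $V_\lambda$, contained
in $T_\ell$. By (G1), $\cO$ and $\Gamma_\ell$ generate an order in
$\prod\End_{E_\lambda}(V_\lambda)$, which is commensurable with
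$\prod\End_{O_\lambda}(U_\lambda)$. The preimage of $H$ in $V_\ell$ is a lattice
stable under this order. It therefore contains a lattice
$\bigoplus\ell^{-n_\lambda}U_\lambda$, with $n_\lambda\ge0$, as a subgroup of
bounded index. With $S_k$ as in \eqref{standard}, we get
$|H|\ll\prod_k\ell^{v(S_k)}$. Moreover, for a constant $c_0$, every element of
$\Gamma_\ell(H)$ is congruent to $1$ modulo $\ell^{n_\lambda-c_0}$ on each
$U_\lambda$.

By (G2), the logarithm maps a small congruence subgroup of $\Gamma_\ell$ onto a
lattice in $\Lie G_\ell$. It respects Haar measures and the congruences just
stated. Order the places so that $n_{\lambda_1}\ge n_{\lambda_2}\ge\cdots$, and
put $m_j=d_\ell(\{\lambda_1,\dots,\lambda_j\})$. The dual of $\Lie G_\ell$ has a
basis made of $m_j-m_{j-1}$ matrix coefficients on $U_{\lambda_j}$, for
$j=1,2,\dots$. Fix one such basis for each of the finitely many orderings. In
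these coordinates we see that $\Gamma_\ell(H)$ has measure
\[
\ll\prod_j\ell^{-n_{\lambda_j}(m_j-m_{j-1})}=\prod_k\ell^{-d_\ell(S_k)}.
\]
Hence $[K'(H):K']\gg|H|^{1/\beta}$ again.
\end{proof}

\subsection{The exact local maxima}
For the rest of this section we assume the Mumford--Tate conjecture, that is,
$G_\ell=G_{\Q_\ell}$. Fix an embedding $\Qbar\to\Qbar_\ell$ for each $\ell$. It
identifies the sets of places of $E$ above $\ell$ with the subsets of $\Sigma$
that are stable under the decomposition group. Under this identification
$d_\ell(S)=d(S)$, so $\beta=\alpha$ by Lemma \ref{critical}. We extend $\tG$ to a
reductive group scheme over $\Z[1/N_0]$, for some $N_0$.

\begin{prop}\label{image}
The field $K'$ of \S\ref{sec:stable} can be chosen so that
$\Gamma_\ell=f(\tG(\Z_\ell))$ for all large $\ell$.
\end{prop}

\begin{proof}
We deduce this from \cite{CM}. Let $(G,X)$ be the Shimura datum defined by $A$.
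It lifts through $f$ to a maximal Shimura datum $(\tG,\widetilde X)$ with generic
Mumford--Tate group $\tG$ \cite[Remark 2.8(iii)]{CM}. Choose compatible neat
levels. Let $\widetilde Y\to Y$ be the induced surjection between geometrically
connected components of the two Shimura varieties, where $Y$ contains the point
$z$ defined by $A$. We work over a sufficiently large number field $k\supset K$.
The towers of Shimura varieties give representations
\[
\phi\colon\pi_1^{\text{\'et}}(Y)\to G(\mathbb A_f),\qquad
\widetilde\phi\colon\pi_1^{\text{\'et}}(\widetilde Y)\to\tG(\mathbb A_f),
\]
which are compatible with $f$ \cite[Remark 3.2(i)]{CM}. We need two facts.
\begin{itemize}
\item Since $(\tG,\widetilde X)$ is maximal, $\operatorname{Im}\widetilde\phi$ is
open in $\tG(\mathbb A_f)$ \cite[Corollary 3.7(iii)]{CM}.
\item The restriction of $\phi$ to the point $z$ is $\rho|_{\Gal_k}$. Under the
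Mumford--Tate conjecture its image is open in $\operatorname{Im}\phi$; see
\cite[Theorem 1.1]{CK} and \cite[\S\S4--5]{CM}.
\end{itemize}
The image of $\pi_1^{\text{\'et}}(\widetilde Y)$ in $\pi_1^{\text{\'et}}(Y)$ is
open, so $f(\operatorname{Im}\widetilde\phi)$ is also open in
$\operatorname{Im}\phi$. Consequently $\rho(\Gal_K)$ has an open subgroup
$\prod_\ell f(U_\ell)$, where $U_\ell\subset\tG(\Q_\ell)$ is compact and open and
equals $\tG(\Z_\ell)$ for large $\ell$.

The intersection of the conjugates of this subgroup in $\rho(\Gal_K)$ is an open
product subgroup, so it has the same factors at large $\ell$. Let $K'$ be the
corresponding Galois extension of $K$. Each $\Gamma_\ell$ is then open in
$G(\Q_\ell)$. So $G_\ell$ is connected and all endomorphisms are defined over
$K'$.
\end{proof}

We fix such a field $K'$. For $\ell>\ell_0$ let $\tau_\ell\in\Gal(F/\Q)$ be the
Frobenius element. If $\tau_\ell S=S$, put $A_S[\ell^n]=\ell^{-n}T_S/T_S$.

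\begin{prop}\label{local}
If $\ell_0$ is large enough, the following hold for all $\ell>\ell_0$.
\begin{enumerate}
\item For $H$ as in \eqref{standard},
\[
\psi(H)=\psi(A_{S_1}[\ell])\prod_{k\ge2}\ell^{v(S_k)/\alpha-d(S_k)}
\le\psi(H[\ell]).
\]
\item Let $\tau_\ell S=S$. If $S$ is not critical, then $\psi(A_S[\ell])<1$. If
$S$ is critical, then
\[
\psi(A_S[\ell])=c(\tau_\ell,S)\bigl(1+a(\tau_\ell,S)/\ell+O(\ell^{-2})\bigr).
\]
\item For $0\le\eta<1$,
\[
\sup_{H\subset A[\ell^\infty]}\psi_{(1-\eta)/\alpha}(H)
=\max_{S\in\cC(\tau_\ell)}\psi(A_S[\ell])\,\ell^{-\eta d(S)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The group $N_S$ is defined over the subfield $F_S\subset F$ fixed by the
stabilizer of $S$. The quotient $\tG/N_S^\circ$ is isogenous to $G_S$, so its
characters span $X_S$. Spread out these groups, for the finitely many $S$, over
the integers of $F_S$ away from finitely many primes. If $\tau_\ell S=S$, our
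embedding sends $F_S$ into $\Q_\ell$. For large $\ell$, the kernel of
$\tG_{\Z_\ell}$ on $T_S$ is then a smooth model of $N_S$. The component group of
its special fibre is $\pi_0(N_S)$, and the characters of the special fibre of
$\tG/N_S^\circ$ span $X_S$. Frobenius acts on both through $\tau_\ell$.

By Proposition \ref{image}, we may compute degrees by applying Lemma
\ref{layers} to $\tG_{\Z_\ell}$. Together with Lemma \ref{critical}(1), this
gives (1). Lemma \ref{count} gives the formula in (2). For noncritical $S$ it
gives $\psi(A_S[\ell])\ll\ell^{v(S)/\alpha-d(S)}$, where the exponent is
negative. This proves (2).

In (3) we may restrict to stable $H$, by Lemma \ref{stable}. We have
$\psi_{(1-\eta)/\alpha}(H)=\psi(H)|H|^{-\eta/\alpha}$. By (1), this quantity does
not decrease when $H$ is replaced by $H[\ell]=A_{S_1}[\ell]$. By (2), a
noncritical $S_1$ gives a smaller value than the empty set does.
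\end{proof}

\section{Main results and proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{division}}
Here we do not assume the Mumford--Tate conjecture. Let $H_0=A(L)_{\tors}$ and
$N=|H_0|$. Note that $[K'(H_0):K']\le[L:K]$.

\smallskip
\textbf{Step 1.} \emph{There is a stable $H'$ with $|H'|\le N$ and
$\psi(H')\gg\psi(H_0)$.}

If $N\le|A(K')_{\tors}|$, take $H'=0$. Otherwise consider, for $s\ge0$, the
subgroups of $A[N]$ that maximize $\psi_s$. For $s=0$ they all have order less
than $N$. For large $s$ the only maximizer is $A[N]$. The set of $s$ admitting a
maximizer of order $<N$ is closed, and so is the set of $s$ admitting one of
order $\ge N$. These two sets cover $[0,\infty)$, so they meet at some $s>0$.

For this $s$, the smallest and the largest maximizers $H^-$ and $H^+$ are stable,
and $|H^-|<N\le|H^+|$. Replace the primary parts of $H^-$ by those of $H^+$, one
prime at a time. Since $\psi_s$ is multiplicative, all the groups obtained are
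stable maximizers. Two consecutive ones $H'\subset H''$, which differ at a single
prime $\ell$, satisfy $|H'|<N\le|H''|$.

Now $\psi(H)=\psi_s(H)|H|^{1/\beta-s}$. If $s\ge1/\beta$, this gives
$\psi(H_0)\le\psi(H')$. If $s<1/\beta$, it gives $\psi(H_0)\le\psi(H'')$ and
$\psi(H'_\ell)\ge\psi_s(H'_\ell)\ge1$. In that case $\psi(H'')\le B\psi(H')$ by
Proposition \ref{uniform}.

\smallskip
\textbf{Step 2.} Choose a prime $p$ and a set $S$ of places above $p$ that
realize $\beta$. Put $v=v(S)$, and assume that $\ell_0\ge p$. Discard the primary
parts of $H'$ at the primes $\ell\le\ell_0$. By Proposition \ref{uniform}, the
conclusion of Step 1 still holds. By Lemma \ref{stable}, we now have
$H'=A[\mathfrak a']$ for an ideal $\mathfrak a'$ of index prime to $p$.

Let $z\in\cZ\otimes\Z_p$ have kernel $V_S$ on $V_p$. Let
$\mathfrak b_n\subset\cZ$ be the ideal of $p$-power index with
$\mathfrak b_n\otimes\Z_p=(z,p^n)$. The kernel of $z$ on $A[p^\infty]$ is the
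direct sum of $V_S/(V_S\cap T_p)$ and a finite group. The image of $\Gamma_p$ in
$\GL(V_S\cap T_p)$ is a compact $p$-adic Lie group of dimension $v/\beta$, so it
has $O(p^{nv/\beta})$ elements modulo $p^n$. Hence
\[
|A[\mathfrak b_n]|\ge p^{nv},\qquad[K'(A[\mathfrak b_n]):K']\ll p^{nv/\beta}.
\]
Take the least $n\ge0$ with $p^{nv}|H'|\ge N$, and put
$\mathfrak a=\mathfrak a'\mathfrak b_n$. Then $|A[\mathfrak a]|\ge N$ and
$p^{nv}|H'|\le p^vN$. Therefore
\[
[K(A[\mathfrak a]):K]\ll\frac{(p^{nv}|H'|)^{1/\beta}}{\psi(H')}
\ll\frac{N^{1/\beta}}{\psi(H_0)}\le[L:K].
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{main}(a)}
We use the Chebotarev theorem for the fixed field $F$ in the following form. Put
$R(x)=xe^{-b\sqrt{\log x}}$, with $b>0$ small enough. A class function $\chi$ on
$\Gal(F/\Q)$ with average $\bar\chi$ satisfies
\begin{equation}\label{cheb}
\sum_{\ell_0<\ell\le x}\chi(\tau_\ell)=\bar\chi\li(x)+O(R(x)),\qquad
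\sum_{\ell_0<\ell\le x}\chi(\tau_\ell)\log\ell=\bar\chi x+O(R(x)).
\end{equation}

Suppose that $\theta=0$. By Lemma \ref{critical}(2), $c(S)=1$ for all $S\in\cC$.
Proposition \ref{local} then gives $M_\ell=1+a_{\tau_\ell}/\ell+O(\ell^{-2})$. By
\eqref{cheb} and partial summation,
\begin{equation}\label{mertens}
M'(x):=\prod_{\ell\le x}M_\ell\sim C_0(\log x)^\kappa
\quad\text{for some }C_0>0.
\end{equation}

\textbf{Step 1: descent to $K$.} Put $m=[K':K]$, and assume that
$\ell_0>\max(m,m^\alpha)$. Let $J(H)$ be the image of $\Gal_{K(H)}$ in
$\Gal(K'/K)$. Then
\[
\psi^K(H):=\frac{|H|^{1/\alpha}}{[K(H):K]}=\frac{|J(H)|}m\,\psi(H).
\]
By \eqref{indep}, the image under $\rho$ of a coset $\sigma\Gal_{K'}$ is the
product set $\prod_\ell\rho_\ell(\sigma)\Gamma_\ell$. Whether it contains an
element fixing $H$ pointwise can thus be tested prime by prime. In other words,
\begin{equation}\label{J}
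J(H)=\bigcap_\ell J(H_\ell).
\end{equation}
Let $M(x)$ be the supremum of $\psi^K(H)$ over all $H$ such that $H_\ell=0$ for
$\ell>x$. Then $M'(x)/m\le M(x)\le M'(x)$. Since $J(H)$ decreases as $H$ grows,
every $H$ satisfies
\begin{equation}\label{tail}
\psi^K(H)\le M(x)\prod_{\ell>x,\ H_\ell\ne0}M_\ell.
\end{equation}
It follows that $M(x)/M'(x)$ is nonincreasing. By \eqref{mertens}, the limit
\begin{equation}\label{C}
C=\lim_{x\to\infty}M(x)/(\log x)^\kappa
\end{equation}
exists and is positive.

\smallskip
\textbf{Step 2: the upper bound.} Let $H=A(L)_{\tors}$ with $[L:K]\le D$, and put
$x=\log D$. By Masser's bound, $\log|H|\ll x$. So $|H|$ has $O(x/\log x)$ prime
factors larger than $x$, and each of them has $M_\ell=1+O(1/x)$. By \eqref{tail},
\[
|H|^{1/\alpha}\le D\,\psi^K(H)\le(1+o(1))\,C\,D(\log\log D)^\kappa.
\]

\textbf{Step 3: a small extremal subgroup.} We claim that $M(x)$ is attained by a
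group $H$ with $\log|H|\ll x$, such that $H_\ell=A_{S_\ell}[\ell]$ with
$S_\ell\in\cC(\tau_\ell)$ for $\ell_0<\ell\le x$.

Deleting a primary part with $\psi(H_\ell)<1$ increases $\psi^K(H)$. So we need
only consider groups with $1\le\psi(H_\ell)\le B$ for all $\ell$. The number
$\alpha$ is rational, and the prime-to-$\ell$ part of $[K'(H_\ell):K']$ divides
$|\GL_{2g}(\F_\ell)|$. Hence $\psi(H_\ell)$ takes finitely many values in
$[1,B]$, for each $\ell$. Thus $M(x)$ is attained by some $H$. Applying Lemmas
\ref{lattice} and \ref{measure} to the action of $\Gal_K$ on $A[|H|]$, we may
take $H$ stable under $\Gal_K$.

Let $\ell>\ell_0$. If $H_\ell$ were not $\cO$-stable, replacing it by
$\cO H_\ell$ would multiply $\psi^K(H)$ by at least $\ell^{1/\alpha}/m>1$. So
$H_\ell$ is stable. By Proposition \ref{local}, we may replace it by
$H_\ell[\ell]=A_{S_\ell}[\ell]$, and $S_\ell$ is critical.

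For $\ell\le\ell_0$, the pair $(\psi(H_\ell),J(H_\ell))$ takes finitely many
values. Fix a representative group for each value, independently of $x$. By
\eqref{J}, replacing $H_\ell$ by its representative does not change $\psi^K(H)$.
Now $\log|H|\le O(1)+2g\sum_{\ell\le x}\log\ell\ll x$, and the claim follows.

\smallskip
\textbf{Step 4: the lower bound.} Since $\kappa>0$, we can fix $x_0$ with
$\prod_{\ell_0<\ell\le x_0}M_\ell>mB$. Let $x\ge x_0$, and let $H$ be as in Step
3. Then
\[
M'(x)/m\le\psi^K(H)\le\psi(H)\le M'(x)\prod_{\ell\le x,\ H_\ell=0}M_\ell^{-1}.
\]
So there are two distinct primes $p,q\in(\ell_0,x_0]$ for which $S_p$ and $S_q$
are nonempty.

For $i,j\ge0$, let $H_{ij}$ be obtained from $H$ by replacing $H_p$ with
$A_{S_p}[p^{i+1}]$ and $H_q$ with $A_{S_q}[q^{j+1}]$. Proposition \ref{local}(1)
gives $\psi(H_{ij})=\psi(H)$. We also have $J(H_{ij})=J(H)$. Indeed, $\Gal_K$
permutes the modules $T_\lambda$, so $\Gal_{K(H_p)}$ preserves $T_{S_p}$ and acts
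on $A_{S_p}[p^{i+1}]$ through a $p$-group. The index of $J(A_{S_p}[p^{i+1}])$ in
$J(H_p)$ is then a power of $p$, and it is at most $m<p$. The same holds for $q$,
and we conclude by \eqref{J}. Therefore
\[
\psi^K(H_{ij})=M(x),\qquad[K(H_{ij}):K]=P^iQ^j\,[K(H):K],
\]
where $P=p^{d(S_p)}$ and $Q=q^{d(S_q)}$.

Take $x=\log D/\log\log D$. Then $[K(H):K]\le|H|^{1/\alpha}=D^{o(1)}$. Since
$\log P/\log Q$ is irrational, the ratio of consecutive elements of the set
$\{P^iQ^j\}$ tends to $1$. Only finitely many pairs $(P,Q)$ occur. So we can
choose $i,j$ with $(1-o(1))D\le[K(H_{ij}):K]\le D$. This gives
\[
t_A(D)^{1/\alpha}\ge(1-o(1))\,D\,M(x)=(1-o(1))\,C\,D(\log\log D)^\kappa,
\]
which completes the proof.\qed

\subsection{Proof of Theorem \ref{main}(b)}
Suppose that $\theta>0$. Put $\Phi(t)=t-\theta\delta\li(t/\delta)$, so that
$\Phi'(t)\to1$ as $t\to\infty$. Recall that $y=\alpha^{-1}\log t_A(D)$. We must
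show that $\Phi(y)=\log D+O(R(\log D))$. The first formula in (b) then follows
from $\delta\li(y/\delta)\sim y/\log y$.

\smallskip
\textbf{Step 1: the upper bound.} Let $H=A(L)_{\tors}$ realize $t_A(D)$. Put
$x=y/\delta$ and $\eta=\theta/\log x$. For large $D$ we have $\eta<1$.
Propositions \ref{uniform} and \ref{local} give
\[
\log\psi(H)=\eta y+\log\psi_{(1-\eta)/\alpha}(H)
\le\eta y+O(1)+\sum_{\ell>\ell_0}z_\ell,
\]
where
\[
z_\ell=\max_{S\in\cC(\tau_\ell)}\Bigl(\log c(\tau_\ell,S)
-\theta d(S)\frac{\log\ell}{\log x}+O(1/\ell)\Bigr)
\]
and the term for $S=\emptyset$ is exactly $0$.

By Lemma \ref{critical}(2), $\log c(\tau,S)\le\theta d(S)$. So if $\ell>2x$, each
term with $S\ne\emptyset$ is at most $-\theta\log2/\log x+O(1/x)<0$, and
$z_\ell=0$. Choose $u\in(0,1)$ such that $\log c(\tau,S)\le u\theta d(S)$ for the
finitely many pairs $(\tau,S)$ with $\log c(\tau,S)<\theta d(S)$. For
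$\ell\le x^u$ we have $z_\ell=O(1)$. For $x^u<\ell\le2x$, the definition of
$d_\tau$ gives
\[
z_\ell=\theta\,d_{\tau_\ell}\max\Bigl(0,\,1-\frac{\log\ell}{\log x}\Bigr)
+O(1/\ell).
\]
By \eqref{cheb}, $\sum z_\ell=\theta\delta(\li(x)-x/\log x)+O(R(x))$. Since
$\eta y=\theta\delta x/\log x$, we obtain
\[
\log D\ge\log[K'(H):K']=y-\log\psi(H)\ge\Phi(y)-O(R(y)).
\]
In particular $y\ll\log D$, and so $\Phi(y)\le\log D+O(R(\log D))$.

\smallskip
\textbf{Step 2: the lower bound.} For each $\ell>\ell_0$, choose a set
$S_\ell\in\cC(\tau_\ell)$ that realizes $d_{\tau_\ell}$. Put
$H(x)=\bigoplus_{\ell_0<\ell\le x}A_{S_\ell}[\ell]$. By Proposition
\ref{local}(2) and \eqref{cheb},
\[
\alpha^{-1}\log|H(x)|=\delta x+O(R(x)),\qquad
\log\psi(H(x))=\theta\delta\li(x)+O(R(x)).
\]
Hence $\log[K(H(x)):K]=\Phi(\delta x)+O(R(x))$. Choose $x\sim\delta^{-1}\log D$
such that $\Phi(\delta x)=\log D-c_1R(\log D)$, where $c_1$ is a sufficiently
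large constant. Then $[K(H(x)):K]\le D$, so $y\ge\delta x-O(R(x))$. It follows
that $\Phi(y)\ge\log D-O(R(\log D))$.\qed

\section{Abelian varieties of type I, II and III}\label{sec:lef}

Let $A$ be fully of Lefschetz type, with no factor of type IV. Each $V_\sigma$ is
a sum of copies of a space $W_\sigma$ of even dimension. This space is symplectic
for types I and II and quadratic for type III. Over $\Qbar$, the Hodge group is
the product of the groups $\mathrm{Sp}(W_\sigma)$ and $\mathrm{SO}(W_\sigma)$. It
is semisimple, so the quadratic spaces have dimension at least $4$. It contains
$-1$, so it is the full kernel of the multiplier $G\to\mathbb G_m$. If $e$
denotes the number of quadratic spaces $W_\sigma$, we get an exact sequence of
Galois modules
\[
0\to\F_2^e\to\pi_1(G)\to\Z\to0.
\]
The fibre $\mathcal P$ above $1$ is an affine space over $\F_2$ of dimension $e$,
and it contains $[\mu]$.

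This fibre has a concrete description. Write each $W_\sigma$ as a sum
$L_\sigma\oplus L'_\sigma$ of maximal isotropic subspaces. The cocharacter with
weight $1$ on the $L_\sigma$ and weight $0$ on the $L'_\sigma$ has its class in
$\mathcal P$. In a quadratic $W_\sigma$, exchanging a basis vector of $L_\sigma$
with the dual vector of $L'_\sigma$ changes the family of $L_\sigma$. It also
changes the class by the generator of $\pi_1(\mathrm{SO}(W_\sigma))$. So
$\mathcal P$ is the set of choices of one family of maximal isotropic subspaces
in each quadratic $W_\sigma$.

\begin{prop}\label{cIII}
Let $r$ be the dimension of the affine span of the Galois orbit of $[\mu]$ in
$\mathcal P$. Then $c(A)=2^{e-r}$.
\end{prop}

\begin{proof}
The subgroup generated by the orbit surjects onto $\Z$. Its intersection with
$\F_2^e$ is spanned by the differences of elements of the orbit.
\end{proof}

The proposition applies to every $A_I$, so it computes $\theta$ for products as
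well.

\begin{proof}[Proof of Corollary \ref{lef}]
We have seen that $\kappa=1$. So (1) and (2) follow from Theorem \ref{main} and
Proposition \ref{cIII}.

For (3), let $W$ be the unique quadratic space. Choose a $\Q$-rational element
$\xi$ of the Lie algebra of the Hodge group whose eigenvalues
$\pm\xi_1,\dots,\pm\xi_h$ on $W$ are distinct. Up to squares, the discriminant is
\[
\Delta=(-1)^h\det(\xi\mid W)=(\xi_1\cdots\xi_h)^2.
\]
A choice of one eigenvalue in each pair gives a decomposition $W=L\oplus L'$,
hence a point of $\mathcal P$. This construction is Galois-equivariant. Two
choices give the same point if and only if they differ in an even number of
places, that is, if and only if the products of the chosen eigenvalues agree. So
$\mathcal P\simeq\{\pm\sqrt\Delta\}$ as a Galois set, and $r=0$ exactly when
$\Delta$ is a square. The determinant of $\xi$ on $W$ is the reduced norm of a
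matrix over a definite quaternion algebra, so it is positive. Thus $\Delta<0$
when $h$ is odd.

Now let $h\ge4$ be even. Let $\mathbb H$ be the algebra of Hamilton quaternions
over $\Q$, and give $\mathbb H^h$ the skew-hermitian form
$\sum_kx_k\mathbf i\,\overline{y_k}$. Its connected isometry group is absolutely
almost simple, with real form $\mathrm{SO}^*(2h)$. It is therefore the Hodge
group of a very general member of the associated Shimura family. Such a member is
simple of type III with $e=1$. By Noot's specialization theorem
\cite[Theorem 1.7]{No}, some member defined over a number field has the same
Hodge group and satisfies the Mumford--Tate conjecture. Taking
$\xi\colon(x_k)_k\mapsto(kx_k\mathbf i)_k$, we find $\Delta=(h!)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gsp}]
Here $G=\GSp_{2g}$ and $A$ is fully of Lefschetz type. It remains to compute the
limit \eqref{C}. Put $\Gamma=\GSp_{2g}(\widehat\Z)$ and
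$\psi^*(H)=|H|^{1/\alpha}/(\Gamma:\Gamma(H))$. Then $\psi^K\le\iota\psi^*$, with
equality at $A[n]$ whenever $n$ is divisible by the level of $\rho(\Gal_K)$.

The finite $\Gamma$-stable subgroups are the groups $A[n]$. By Lemmas
\ref{lattice} and \ref{measure}, the maximum of $\psi^*$ on the subgroups of
$A[N]$ is therefore attained at some $A[n]$ with $n\mid N$. Moreover
\[
\psi^*(A[n])=\frac{n^{2g^2+g+1}}{|\GSp_{2g}(\Z/n\Z)|}
=\prod_{\ell\mid n}\Bigl((1-\ell^{-1})\prod_{j=1}^g(1-\ell^{-2j})\Bigr)^{-1}.
\]
So for large $x$, $M(x)$ is $\iota$ times this product taken over all
$\ell\le x$. Mertens' theorem gives
$C=\iota\,e^{\gamma_0}\zeta(2)\zeta(4)\cdots\zeta(2g)$.
\end{proof}

\section{Examples with complex multiplication}\label{sec:cm}

The Mumford--Tate conjecture holds for CM abelian varieties. In this case $\mu$
is the indicator function of the CM type in $\Z^\Sigma$. The group
$\pi_1(G)=X_*(G)$ is the saturation of the lattice spanned by the conjugates of
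$\mu$. It is contained in the lattice $\Lambda$ of functions $w$ for which
$\nu=w(\sigma)+w(\bar\sigma)$ is independent of $\sigma$.

\begin{proof}[Proof of Corollary \ref{cm}]
(1) Here $\Sigma=(\Z/5\Z)^\times$. The four CM types are conjugate and span
$\Lambda$. So $A$ is simple, $\dim G=3$, $\alpha=4/3$ and $\theta=0$. A critical
set has cardinality divisible by $4$, so $\cC=\{\emptyset,\Sigma\}$. The
representation $X_\Sigma$ is the sum of the trivial character and the two odd
characters. Its traces are $3,1,-1,1$, which gives $\kappa=(3+1+0+1)/4=5/4$.

(2) Write $\Sigma=\Sigma_1\sqcup\Sigma_2$, and let $\chi_1,\chi_2$ be the
quadratic characters of the two CM fields. The four CM types are again conjugate,
so $\dim G=3$, $\alpha=2$ and $\theta=0$. The critical sets are $\Sigma$ and the
subsets of $\Sigma_1$. We have $X_{\Sigma_1}=1+\chi_1$ and
$X_\Sigma=1+\chi_1+\chi_2$. For $(\chi_1(\tau),\chi_2(\tau))$ equal to $(1,1)$,
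$(1,-1)$, $(-1,1)$ and $(-1,-1)$, we find $a_\tau=3,2,1,0$ respectively. Hence
$\kappa=3/2$.

(3) Here $\Sigma=(\Z/11\Z)^\times$, and the CM type is $\{1,\dots,5\}$. It is
primitive, so $A$ is simple. It contains four of the five squares $1,3,4,5,9$.
Take as coordinates on $\Lambda\simeq\Z^6$ the values $w_1,\dots,w_5$ at the
squares, together with $\nu$. Let $\epsilon_1,\dots,\epsilon_5$ be the standard
basis of $\Z^5$ and $\mathbf 1$ their sum. The conjugates of $\mu$ are the
vectors $(\epsilon_i;1)$ and $(\mathbf 1-\epsilon_i;1)$. They span the sublattice
defined by $\sum w_i\equiv\nu\pmod3$. So $\dim G=6$ and $c(A)=3$, which gives
$\alpha=5/3$ and $\theta=\frac16\log3$.
\end{proof}

\end{document}
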